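\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\D{\Delta}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\title{Cliques in multipartite graphs below the Andr\'asfai--Erd\H{o}s--S\'os threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A problem of Bollob\'as, Erd\H{o}s, and Szemer\'edi asks for the largest minimum degree $f(n,r,t+1)$ of a $K_{t+1}$-free $r$-partite graph with parts of size $n$. Write $r=mt-a$ with $0\le a<t$. Lo, Treglown, and Zhao found the answer up to an additive constant for $2\le a\le m$, under hypotheses that make the Andr\'asfai--Erd\H{o}s--S\'os theorem applicable. We remove these hypotheses for every $m\ge3$, which settles the problem for $K_5$ up to an additive constant. We then extend their formula to the range $a>m$. With $g=a/m$, we show that
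\[
f(n,r,t+1)\le (r-1)n-\frac{(m-1)(r-g)n}{mt-2g}
\]
whenever $r>4t$, and also for $m\in\{3,4\}$ when $a/t$ is small. This is tight up to an additive constant if $g$ is an integer dividing $r$. For $m\ge6$ and $m<a\le\frac12\min\{t,m\sqrt t\}$ with $a\not\equiv0,1\pmod m$, the same formula with $g=\lceil a/m\rceil$ gives the answer up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}
Tur\'an's theorem~\cite{Tu} determines both the largest size and the largest minimum degree of a $K_{t+1}$-free graph of given order. For balanced multipartite graphs the second question is much harder than the first. It was posed by Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES} in 1975.

\begin{problem}\label{pro:BES}
For $2\le t<r$, determine the maximum $f(n,r,t+1)$ of $\delta(G)$ over all $K_{t+1}$-free $r$-partite graphs $G$ with $n$ vertices in each part.
\end{problem}

Throughout we write $r=mt-a$, where $m=\lceil r/t\rceil$ and $0\le a\le t-1$. Tur\'an's theorem and a blow-up of the Tur\'an graph give
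\begin{equation}\label{eq:Turan}
(r-m)n\le f(n,r,t+1)\le (r-r/t)n,
\end{equation}
which settles the case $a=0$. The case $r=t+1$ was solved by Haxell and Szab\'o~\cite{HS} and Szab\'o and Tardos~\cite{ST}. Haxell, Mittal, and Zhao~\cite{HMZ} solved many further cases with $r<2t$, including $(r,t)=(6,4)$.

This paper concerns the range $r>2t$, that is, $m\ge3$. Lo, Treglown, and Zhao~\cite{LTZ} proved that the lower bound in~\eqref{eq:Turan} is the truth when $a=1$. For $2\le a\le\min\{m,t-1\}$ they showed that
\begin{equation}\label{eq:LTZ}
(r-1)n-(m-1)\left\lceil\frac{(r-1)n}{mt-2}\right\rceil\le f(n,r,t+1)\le (r-1)n-\left\lceil\frac{(m-1)(r-1)n}{mt-2}\right\rceil,
\end{equation}
provided that
\begin{equation}\label{eq:hyp}
r\ge a(3t-1)\qquad\text{or}\qquad \frac{r}{t(3t-1)(m-1)}-\frac{a}{t(m-1)}+\frac{a-1}{mt-2}\ge\frac1n .
\end{equation}
These hypotheses allow one to reduce to $t$-colorable graphs by the theorem of Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}. They are never satisfied when $m=3$. Recently Kasugai~\cite{Ka1,Ka2} completed the case $t=3$ and solved the $t$-colorable problem exactly for $2\le a\le m$. The range $m<a<t$ is left open in both~\cite{LTZ} and~\cite{Ka2}.

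Our first result shows that~\eqref{eq:hyp} is not needed.

\begin{theorem}\label{thm:small}
Let $n\ge1$, $m\ge3$, and $r=mt-a$ with $2\le a\le\min\{m,t-1\}$. Then~\eqref{eq:LTZ} holds.
\end{theorem}

The condition $m\ge3$ is necessary, since for large $n$ the upper bound in~\eqref{eq:LTZ} fails at $(r,t)=(4,3)$ and $(6,4)$; see~\cite{ST,HMZ}. As $f(n,5,5)$ and $f(n,6,5)$ are known, the next corollary completes the case of $K_5$ up to an additive constant.

\begin{corollary}\label{cor:K5}
Let $n\ge1$, $r\ge7$, and $m=\lceil r/4\rceil$. Then, for some $0\le C\le m-1$,
\[
f(n,r,5)=\begin{cases}\frac{3m-1}{4m-2}(r-1)n-C&\text{if $r\equiv1,2\pmod4$,}\\ (r-m)n&\text{otherwise.}\end{cases}
\]
\end{corollary}

For fixed $m$, the condition $a\le m$ admits only boundedly many of the $t$ possible values of $a$. Our main result extends the upper bound in~\eqref{eq:LTZ} to all the others when $r>4t$, and to a positive proportion of them when $2t<r<4t$.

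\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n\ge1$, $m\ge3$, and $r=mt-a$ with $m\le a\le t-1$, and put $g:=a/m$. If $m\ge5$ or $a\le ct$, then
\[
f(n,r,t+1)\le (r-1)n-\left\lceil\frac{(m-1)(r-g)n}{mt-2g}\right\rceil.
\]
Moreover, if $g$ is an integer that divides $r$, then
\[
f(n,r,t+1)\ge (r-1)n-(m-1)\left\lceil\frac{(r-g)n}{mt-2g}\right\rceil.
\]
\end{theorem}

This solves Problem~\ref{pro:BES} up to an additive constant whenever $m\ge3$ divides $r$ and $t/r=1/m+1/s$ for an integer $s>m(m-1)$, with the possible exception of finitely many pairs $(m,s)$, all having $m\le4$. For example, $f(n,50,13)=49n-24n/7$ when $7$ divides $n$. The construction of~\cite[Proposition~4.2]{LTZ} gives only $49n-4\lceil 29n/33\rceil$ here, so it is not extremal in general.

When $m$ does not divide $a$, the correct value of $g$ is often obtained by rounding up.

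\begin{theorem}\label{thm:round}
Let $n\ge1$, $m\ge6$, and $r=mt-a$ with $m<a\le\frac12\min\{t,m\sqrt t\}$ and $a\not\equiv0,1\pmod m$. Put $g:=\lceil a/m\rceil$. Then, for some $0\le C\le r$,
\[
f(n,r,t+1)=(r-1)n-\frac{(m-1)(r-g)n}{mt-2g}-C.
\]
\end{theorem}

We work in the complement, where color classes become cliques. Theorem~\ref{thm:small} is proved by analyzing the configuration from Brandt's proof~\cite{Br} of the Andr\'asfai--Erd\H{o}s--S\'os theorem. When $a$ is large, the degree condition is much weaker than that theorem requires, and we do not try to cover all vertices by $t$ cliques. Instead we cover some vertices by cliques and show that the remainder contributes many vertices to an independent set. For Theorem~\ref{thm:main} this is done after reweighting the vertices, so that the two kinds of cliques in the extremal example have equal weight.

\subsection{Notation}
For a graph $F$ we write $N_F(x)$ and $N_F[x]$ for the open and closed neighborhoods of $x$, and $N_F[X]:=\bigcup_{x\in X}N_F[x]$. The independence number of $F$ is $\alpha(F)$. An \emph{independent transversal} of disjoint sets $A_1,\dots,A_p$ is an independent set consisting of one vertex from each of them. For a real number $b$ let $b^+:=\max\{b,0\}$. We always put $k:=m-1$ and
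\[
\D_g:=\frac{k(r-g)n}{mt-2g}.
\]

\subsection{Organization of paper}
Section~\ref{sec:comp} sets up the complementary problem and proves Theorem~\ref{thm:small}. Section~\ref{sec:cover} contains the covering lemma, and Section~\ref{sec:construct} the constructions. The remaining upper bounds are established in Section~\ref{sec:upper}, and the pieces are put together in Section~\ref{sec:main}. Section~\ref{sec:conclude} describes what remains open.

\section{The complementary problem and proof of Theorem~\ref{thm:small}}\label{sec:comp}
Let $H$ be a multipartite graph with vertex set $V$ and parts $V_1,\dots,V_r$. Let $H^+$ be obtained from $H$ by turning each part into a clique. Taking complements shows that
\[
\D(n,r,t+1):=(r-1)n-f(n,r,t+1)
\]
is the smallest maximum degree of an $r$-partite graph $H$ with parts of size $n$ and $\alpha(H^+)\le t$.

Given a positive real number $\D\ge\D(H)$, we call $\|X\|:=|X|/\D$ the \emph{mass} of a set $X\subseteq V$. If a clique $K$ of $H^+$ meets $V_i$, then the degree of a vertex of $K\cap V_i$ shows that
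\begin{equation}\label{eq:entry}
\|K\|\le1+\|K\cap V_i\|.
\end{equation}
Applying this to the smallest nonempty intersection gives
\begin{equation}\label{eq:clique}
\|K\|\le1+\frac1{j-1}\qquad\text{if $K$ meets at least $j\ge2$ parts.}
\end{equation}

We use two known results, both stated in complementary form.

\begin{theorem}[Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}]\label{thm:AES}
Let $s\ge1$. If $\alpha(F)\le s$ and $|V(F)|>(s-\frac13)\max_x|N_F[x]|$, then $V(F)$ is a union of $s$ cliques.
\end{theorem}

\begin{proposition}[{\cite[Proposition~5.1]{LTZ}}]\label{prop:LTZ}
Let $m,t\ge2$ and $(m-1)t<r<mt$. If $H$ has $r$ parts of size $n$ and $V$ is a union of $t$ cliques of $H^+$, then $\D(H)\ge\D_1$.
\end{proposition}

The next lemma is extracted from Brandt's argument~\cite{Br}. In the rest of this section, $N$ refers to neighborhoods in $F$.

\begin{lemma}\label{lma:wheel}
Let $F$ be edge-minimal subject to $\alpha(F)\le t$, and suppose that $F$ is not a disjoint union of complete graphs. Then there are $s\ge2$, an independent set $J$ of size $t-s$, and a set $X$ of $2s+1$ vertices outside $N[J]$ such that $|N[x]\cap X|\ge3$ for all $x\notin N[J]$. If $s=2$, then $X$ induces a $5$-cycle.
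\end{lemma}
\begin{proof}
Take an induced path $v_1v_0v_2$. By minimality, for $i=1,2$ there is a $(t-1)$-set $J_i$ such that $J_i\cup\{v_0\}$ and $J_i\cup\{v_i\}$ are independent $t$-sets. Choose these sets with $J:=J_1\cap J_2$ as large as possible. Put $s:=t-|J|$ and $X:=\{v_0,v_1,v_2\}\cup((J_1\cup J_2)\setminus J)$. As $J\cup\{v_1,v_2\}$ is independent, $s\ge2$.

Let $x\notin N[J]$. If $x\in N[v_0]$, then $N[x]$ contains $v_0$ and meets both of the disjoint sets $(J_i\setminus J)\cup\{v_i\}$. Otherwise $N[x]$ contains a vertex $y_i\in J_i\setminus J$ for $i=1,2$. If it contained no third vertex of $X$, then the sets $(J_i\setminus\{y_i\})\cup\{x\}$ would contradict the choice of $J_1$ and $J_2$.

Finally let $s=2$, and write $J_i\setminus J=\{y_i\}$. As $X$ has no independent triple, $v_0v_1y_2y_1v_2$ is an induced cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
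The lower bound in~\eqref{eq:LTZ} is~\cite[Proposition~4.1]{LTZ}, which does not require~\eqref{eq:hyp}. For the upper bound, suppose that $H$ has $r$ parts of size $n$, that $\alpha(H^+)\le t$, and that $\D(H)<\D:=\D_1$. Each part has mass $\nu=1/k+\e$, where $\e=(a-1)/(k(r-1))$. Since $a\le k+1$, $r-1\ge k(a+1)$, and $r\ge 3t-3$, we have
\[
\e\le\min\left\{\frac1{k(k+2)},\frac1{3t-4}\right\}.
\]
Put $\omega:=1+1/k$ and $M:=1+\nu$. As $k\nu<\omega$, \eqref{eq:clique} shows that every clique has mass at most $\omega$. Moreover,
\begin{equation}\label{eq:total}
\|V\|=(t-2)\omega+2+\nu\qquad\text{and}\qquad(3t-1)M-3\|V\|=(3t-4)\e+\frac2k-1\le1.
\end{equation}
Let $F$ be an edge-minimal spanning subgraph of $H^+$ with $\alpha(F)\le t$. Then $\|N[x]\|<M$ for all $x$.

\begin{claim}\label{clm:pair}
If $x$ and $x'$ are distinct and nonadjacent in $F$, then $\|N[x]\cap N[x']\|<\nu$.
\end{claim}
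\begin{proofclaim}
Otherwise $N[x]\cup N[x']$ has mass less than $2+\nu$. Deleting it leaves a graph with independence number at most $t-2$ and mass greater than $(t-2)\omega=(t-2)(M-\e)\ge(t-2-\frac13)M$. By Theorem~\ref{thm:AES} this graph is covered by $t-2$ cliques, which is impossible.
\end{proofclaim}

By Proposition~\ref{prop:LTZ}, Lemma~\ref{lma:wheel} applies to $F$. It gives $3\|V\|<3(t-s)M+(2s+1)M$, so $s=2$ by~\eqref{eq:total}. Call $(X,J)$ a \emph{pentagon} if $X$ induces a $5$-cycle and $J$ is an independent $(t-2)$-set disjoint from $N[X]$. We have shown that a pentagon exists.

Consider any pentagon $(X,J)$. For $v\in J$, let $A_v$ be the set of vertices $x$ with $N[x]\cap(X\cup J)=\{v\}$. This is a clique, as $\alpha(F)\le t$. If $x\notin N[J]$, then $N[x]$ meets every nonadjacent pair in $X$, and so contains at least three vertices of $X$. Hence $2|N[x]\cap J|+|N[x]\cap X|$ equals $2$ on $\bigcup A_v$ and is at least $3$ elsewhere. Summing over $x$ and using~\eqref{eq:total}, we obtain
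\begin{equation}\label{eq:out}
\sum_{v\in J}(M-\|A_v\|)<(3t-1)M-3\|V\|\le1.
\end{equation}
In particular $\|A_v\|>\nu$, so $K_v:=\{x:A_v\subseteq N[x]\}$ is a maximal clique by Claim~\ref{clm:pair}. These cliques are disjoint, since any two of the sets $A_v$ have total mass greater than $M$. The set $R:=V\setminus\bigcup K_v$ has mass at least $2+\nu$.

Let $y\in R$. By Claim~\ref{clm:pair}, $\|N[y]\cap A_v\|<\nu$ for each $v$. The neighbors that a vertex of $A_v$ has outside $A_v$ have mass less than $M-\|A_v\|$. So by~\eqref{eq:out} we can greedily choose an independent transversal $J_y$ of the sets $A_v\setminus N[y]$. Now $(X,J_y)$ is a pentagon and $y\notin N[J_y]$, whence $|N[y]\cap X|\ge3$. Writing $R_0:=\{y\in R:|N[y]\cap X|\ge4\}$, we conclude that
\begin{equation}\label{eq:R}
3\|R\|+\|R_0\|<5M=3(2+\nu)+2\nu-1.
\end{equation}
If $k\ge3$, then $\nu<1/2$ and this is a contradiction.

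So let $k=2$ and $\e\le1/8$. By~\eqref{eq:total} and~\eqref{eq:R}, every pentagon satisfies
\[
\|R_0\|<2\e\qquad\text{and}\qquad\|K_v\|>\frac32-\frac{2\e}3\quad\text{for all }v\in J.
\]
Suppose that $y\in (R\setminus R_0)\cap V_i$. The three vertices of $N[y]\cap X$ are consecutive on the cycle, and replacing the middle one by $y$ yields a pentagon $(X',J_y)$. The clique that this pentagon associates with the vertex of $J_y\cap A_v$ meets $K_v$. The union of the two cliques has mass less than $M$, so their intersection has mass greater than $3/2-7\e/3>\nu$. By Claim~\ref{clm:pair} and maximality, they coincide. Thus both pentagons define the same set $R$. Counting with $X'$ gives $3\|R\|<4M+1+\|R\cap V_i\|$, and so $\|R\cap V_i\|>1-\nu\ge3/8$.

Now fix $v\in J$, which exists as $t\ge3$. By~\eqref{eq:entry}, every part $V_i$ that meets $K_v$ satisfies $\|V_i\setminus K_v\|<5\e/3<3/8$. Such a part therefore avoids $R\setminus R_0$, and by~\eqref{eq:entry} it also avoids the other cliques $K_{v'}$. So $V_i\setminus K_v\subseteq R_0$. Since $\|K_v\|>2\nu$, there are at least three such parts. Hence $\|R_0\|\ge3\nu-3/2=3\e$, a contradiction.
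\end{proof}

\section{Covering a weighted graph by cliques}\label{sec:cover}
We need Haxell's theorem on independent transversals~\cite{Ha}, in a form that keeps track of the dominating set (compare~\cite{HS}). We include the standard proof.

\begin{lemma}\label{lma:Haxell}
Suppose that disjoint vertex sets $A_1,\dots,A_p$ in a graph have no independent transversal. Then there are $j\ge1$ of these sets, an independent transversal $Y$ of $j-1$ of those $j$ sets, and a set $X$ of at most $j-1$ vertices in their union, such that every vertex of each of the $j$ sets $A_i$ has a neighbor in $(X\cup Y)\setminus A_i$.
\end{lemma}
\begin{proof}
Delete the edges inside each $A_i$. By passing to a subfamily, we may assume that $A_2,\dots,A_p$ have an independent transversal. Consider such a transversal $T$ together with a sequence $x_1,\dots,x_l$, where $l\ge0$, and put $Y_i:=N(x_i)\cap T$. We require that $Y_1,\dots,Y_{l-1}$ are nonempty, that $x_i$ lies in $A_1$ or in a set meeting $\bigcup_{h<i}Y_h$, and that $x_i$ has no neighbor in $\bigcup_{h<i}(\{x_h\}\cup Y_h)$. The $Y_i$ are disjoint, so $l\le p$. Choose $T$ and the sequence with $(|Y_1|,\dots,|Y_l|,\infty)$ lexicographically minimal.

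Suppose that $l\ge1$ and $Y_l=\emptyset$. Then $x_l\notin A_1$, so $x_l$ lies in the same set as some $y\in Y_i$ with $i<l$. Replacing $y$ by $x_l$ in $T$ and ending the sequence at $x_i$ contradicts minimality. So all $Y_i$ are nonempty. By minimality the sequence cannot be extended. Thus we may take $X:=\{x_1,\dots,x_l\}$ and $Y:=\bigcup Y_i$, with $A_1$ and the sets that meet $Y$.
\end{proof}

In particular, an independent transversal exists if each set has more than $2d$ vertices and each vertex has at most $d$ neighbors in the other sets.

The next lemma combines Lemma~\ref{lma:Haxell} with the double counting of Fajtlowicz~\cite{Fa}. Independent transversals of large cliques were used by Rabern~\cite{Ra} and King~\cite{Ki}. Hou and Wang~\cite{HW} use them to study independence numbers, and our use of~\eqref{eq:expand} for all independent sets was suggested by their paper.

\begin{lemma}\label{lma:cover}
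Let $0<\beta\le1/3$, and let $F$ be a graph with nonnegative vertex weights $w$ such that $w(N[x])\le1$ for all $x$. Then there are an independent set $S$, disjoint cliques $K_1,\dots,K_p$, and sets $A_i\subseteq K_i\setminus N[S]$ such that
\begin{itemize}
\item[(i)] $w(A_i)>1-\beta$ for all $i$, and $A_1,\dots,A_p$ have an independent transversal;
\item[(ii)] $w(V(F)\setminus\bigcup K_i)\le(1-\beta/2)|S|$.
\end{itemize}
In particular, $|S|+p\le\alpha(F)$.
\end{lemma}
\begin{proof}
We use induction on $|V(F)|$. We may assume that
\begin{equation}\label{eq:expand}
w(N[I])>(1-\beta/2)|I|\qquad\text{for every nonempty independent set $I$,}
\end{equation}
since otherwise we apply induction to $F-N[I]$ and add $I$ to $S$. Thus $w(N[x]\cap N[x'])<\beta$ for distinct nonadjacent $x,x'$.

Choose an independent set $S$ and disjoint cliques $A_1,\dots,A_p$ outside $N[S]$, each of weight greater than $1-\beta$, so as to maximize $|S|+p$ and, subject to this, $p$. Taking no cliques shows that $|S|+p\ge\alpha(F)$. The sets $K_i:=\{x:A_i\subseteq N[x]\}$ are cliques because $1-\beta>\beta$, and they are disjoint because $2(1-\beta)>1$. Every $x\notin K_i$ has a nonneighbor in $A_i$, and so $w(N[x]\cap A_i)<\beta$. Put $R:=V(F)\setminus\bigcup K_i$.

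\begin{claim}\label{clm:robust}
If $Z\subseteq R$ is independent and $|Z|\le2$, then the sets $A_i':=A_i\setminus N[Z]$ have an independent transversal.
\end{claim}
\begin{proofclaim}
Suppose not, and take $j$, $X$, and $Y$ from Lemma~\ref{lma:Haxell}. As $w(A_i')>1-3\beta\ge0$, we have $j\ge2$. For $v\in A_i$, the set $O_v:=N[v]\setminus A_i$ has weight less than $\beta$. The sets $N[Z]$ and $O_v$ for $v\in X\cup Y$ cover all $j$ of the relevant cliques $A_i$, and hence they cover $N[Y\cup Z]$. Applying~\eqref{eq:expand} to $Y\cup Z$ gives
\[
|Z|+2\beta(j-1)>(1-\beta/2)(|Z|+j-1).
\]
Since $\beta\le1/3$, this implies $|Z|>j-1$. So $j=2$ and $Z=\{z_1,z_2\}$. After relabeling, there are $a_1\in A_1'$ and $a_2\in A_2'$ with $A_2'\subseteq N(a_1)$ and $A_1'\subseteq N(a_2)$.

As $w(A_2)>2\beta$, we can pick $b\in A_2\setminus N[\{z_1,a_1\}]$. Each vertex in the disjoint sets $N[z_1]\cap(A_1\cup A_2)$ and $A_2'$ lies in two of $N[z_1]$, $N[a_1]$, $N[b]$. So~\eqref{eq:expand}, applied to $\{z_1,a_1,b\}$, gives
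\[
w(N[z_1]\cap(A_1\cup A_2))+w(A_2')<3\beta/2.
\]
Adding the symmetric inequality yields $2(1-\beta)<w(A_1\cup A_2)<3\beta$, a contradiction.
\end{proofclaim}

The case $Z=\emptyset$ gives (i). Since $|S|+p\ge\alpha(F)$, the case $|Z|=1$ gives $R\subseteq N[S]$, and the case $|Z|=2$ shows that $P_v:=\{x\in R:N[x]\cap S=\{v\}\}$ is a clique for each $v\in S$. Moreover $w(P_v)\le1-\beta$, as otherwise we could remove $v$ from $S$ and put $A_{p+1}:=P_v$. Therefore
\[
2w(R)\le\sum_{v\in S}\big(w(N[v])+w(P_v)\big)\le(2-\beta)|S|.\qedhere
\]
\end{proof}

Taking $\beta=1/3$ and rescaling, we obtain the following.

\begin{corollary}\label{cor:cover}
Let $F$ be a graph with nonnegative vertex weights $w$. If every clique has weight at most $1$ and every closed neighborhood has weight at most $6/5$, then $\alpha(F)\ge w(V(F))$.
\end{corollary}

\section{Lower bound constructions}\label{sec:construct}
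In the construction of~\cite[Proposition~4.1]{LTZ}, one color class collects the vertices left over by the other $t-1$. We use $g$ such classes.

\begin{proposition}\label{prop:construct}
Let $m\ge3$ and $r=mt-a$ with $m\le a\le t-1$, and put $g:=\lceil a/m\rceil$.
\begin{itemize}
\item[(i)] If $m$ divides $a$ and $g$ divides $r$, then $\D(n,r,t+1)\le k\lceil\D_g/k\rceil$.
\item[(ii)] If $m$ does not divide $a$ and $2ag\le mt$, then $\D(n,r,t+1)\le\D_g+r$.
\end{itemize}
\end{proposition}
\begin{proof}
We partition the vertices into $t$ classes, and join two vertices in $H$ if they lie in the same class but in different parts. Then $\alpha(H^+)\le t$. Put
\[
h:=mg-a,\qquad\ell:=\frac{\D_g}k,\qquad e:=n-\ell=\frac{(a-g)n}{mt-2g},
\]
so that $r=m(t-g)+h$ and $g(\D_g+e)=(r-h)e+hn$. Divide the first $r-h$ parts into $t-g$ groups of $m$ parts.

For (i) we have $h=0$. Each group gives one class, containing $\lceil\ell\rceil$ vertices from each of its parts. Distribute the $r$ remainders of the parts equally among the other $g$ classes. The degrees in the two kinds of classes are $k\lceil\ell\rceil$ and at most $(r/g-1)e=\D_g$, respectively.

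For (ii) we first allow nonintegral sizes. Each group gives one class, containing $\ell$ vertices from each of its parts. Distribute the $r-h$ remainders, each of size $e$, as equally as possible among the other $g$ classes, so that the $j$th class receives $q_j$ of them. Add to this class $x_j:=(\D_g+e-q_je)/h$ vertices from each of the last $h$ parts. Then $\sum x_j=n$. Also $x_j\ge n/g-e\ge e$, since $2g(a-g)\le mt-2g$. So each of these classes has size $\D_g+e$ and has at least $e$ vertices in every part that it meets. Thus all degrees are at most $\D_g$. Finally, round up the size of every intersection of a class with a part, and delete surplus vertices. Each degree grows by less than $r$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
In this section, cliques and closed neighborhoods $N[x]$ refer to $H^+$ unless stated otherwise. Fix $m\ge3$. Given $\e,\sigma>0$, put
\[
\nu:=\frac1k+\e\qquad\text{and}\qquad\tau:=\frac1m+\sigma\e.
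\]
For the sake of induction we allow parts of different sizes. Call $(\e,\sigma)$ \emph{valid} if, for every $\D>0$, every multipartite graph $H$ with $\D(H)\le\D$ and with parts of mass at most $\nu$ satisfies
\begin{equation}\label{eq:valid}
\alpha(H^+)\ge\sum_i\tau_i,\qquad\text{where }\tau_i:=\tau-\sigma(\nu-\|V_i\|).
\end{equation}

\begin{lemma}\label{lma:minimal}
If $(\e,\sigma)$ is not valid, then there is a counterexample to~\eqref{eq:valid} in which all $\tau_i$ are positive and any two distinct vertices $x,x'$ that are nonadjacent in $H^+$ satisfy
\begin{equation}\label{eq:overlap}
\sigma\|N[x]\cap N[x']\|<2(\sigma+\tau-1).
\end{equation}
\end{lemma}
\begin{proof}
Take a counterexample with as few parts as possible. A part with $\tau_i\le0$ could be deleted. Next, deleting $N[x]\cup N[x']$ removes two parts, together with further mass at most $2-\|N[x]\cap N[x']\|$. It lowers $\alpha(H^+)$ by at least $2$, so it must lower $\sum\tau_i$ by more than $2$. This gives~\eqref{eq:overlap}.
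\end{proof}

The next proposition is the main step for $m\ge5$.

\begin{proposition}\label{prop:weights}
If $k/m\le\sigma\le1/(1+\e)$, $\tau\le1/k$, and $\sigma+\tau\le6/5$, then $(\e,\sigma)$ is valid.
\end{proposition}
\begin{proof}
Suppose not, and take $H$ from Lemma~\ref{lma:minimal}. The hypotheses give $\e\le1/k^2$, so $\nu/2\le1/k$. Put $\Lambda:=\nu/\tau\ge k\nu$. Since $\sigma\nu-\tau(\sigma+1/m)=(1/k-\tau)(\sigma-k/m)\ge0$, we have
\begin{equation}\label{eq:Lambda}
\sigma\Lambda\ge\sigma+1/m\ge1.
\end{equation}
In particular $\Lambda\ge1+1/m$, and so
\[
\Lambda\ge\frac1{2k}\cdot k\nu+\left(1-\frac1{2k}\right)\left(1+\frac1m\right)\ge1+\frac\nu2.
\]
Call a clique \emph{large} if it is maximal and has mass greater than $\Lambda$. By~\eqref{eq:entry} and~\eqref{eq:clique}, a large clique meets exactly $m$ parts, has mass at most $m/k$, and has mass greater than $\nu/2$ in each of these parts.

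\begin{claim}\label{clm:meet}
If a clique $K'$ meets a large clique $K$ and $K'\not\subseteq K$, then $\sigma\|K'\|<1$.
\end{claim}
\begin{proofclaim}
A vertex of $K'\setminus K$ has a nonneighbor in $K$, so $\sigma\|K\cap K'\|<2/5$ by~\eqref{eq:overlap}. As $K\cup K'$ lies in a closed neighborhood, $\|K'\setminus K\|\le1+\nu-\Lambda\le\nu/2\le1/2$.
\end{proofclaim}

By the claim and~\eqref{eq:Lambda}, the large cliques are disjoint. Hence no part meets two of them.

We now define weights with $w(V_i)=\tau_i$ for all $i$. We call $\D\cdot w(x)$ the \emph{density} of $x$. If $V_i$ meets no large clique, we spread $\tau_i$ evenly over $V_i$. By~\eqref{eq:Lambda} the density is then at most $\tau/\nu=1/\Lambda\le\sigma$.

Suppose that $V_i$ meets a large clique $K$. Put $u:=m/k-\|K\|\ge0$ and $\ell:=\|V_i\setminus K\|$. Then $\ell\le1/k$, and $\ell\le\e+u$ by~\eqref{eq:entry}. Spread weight $\sigma(\ell-u/m)^+$ evenly over $V_i\setminus K$. The resulting density $d$ is at most $\sigma$. If $d>0$, then, as $1+\ell\ge m\ell$,
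\begin{equation}\label{eq:density}
d(1+\ell)=\sigma\left(1+\ell-\frac{u(1+\ell)}{m\ell}\right)\le\sigma(1+\ell-u)\le\sigma(1+\e)\le1.
\end{equation}
Spread the rest of $\tau_i$ evenly over $K\cap V_i$, so that
\[
w(K\cap V_i)=\min\left\{\tau_i,\ \sigma\|K\cap V_i\|-\frac{\sigma\|K\|-1}m\right\}.
\]
By~\eqref{eq:entry} and~\eqref{eq:Lambda} we have $\sigma\|K\cap V_i\|\ge1/m$ and $1\le\sigma\|K\|\le2$. So this weight is nonnegative and has density at most $\sigma$. Summing over the $m$ parts that meet $K$ gives $w(K)\le1$.

All densities are at most $\sigma$, so every closed neighborhood has weight at most $\tau+\sigma\le6/5$. Consider any clique $K'$. If it meets a large clique $K$, then $w(K')\le1$, either because $K'\subseteq K$ or by Claim~\ref{clm:meet}. Otherwise $\|K'\|\le\Lambda$, and every vertex of $K'$ has density at most $1/\|K'\|$. Indeed, this is clear in a part that meets no large clique, and in the other parts it follows from~\eqref{eq:entry} and~\eqref{eq:density}. So again $w(K')\le1$. Corollary~\ref{cor:cover} now gives~\eqref{eq:valid}, a contradiction.
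\end{proof}

The sharp choice is $\sigma=1/(1+\e)$, for which $\sigma+\tau=1+1/m$. This exceeds $6/5$ when $m\le4$. In that case we remove the large cliques first, and record their effect on the other vertices by extra edges.

\begin{proposition}\label{prop:34}
There is $\e_0>0$ such that $(\e,1/(1+\e))$ is valid whenever $m\in\{3,4\}$ and $0<\e\le\e_0$.
\end{proposition}
\begin{proof}
Choose $\gamma>0$ sufficiently small, and then $\e_0$ sufficiently small in terms of $\gamma$. All implicit constants below are absolute. Suppose that the pair is not valid, and take $H$ from Lemma~\ref{lma:minimal}, with $r$ parts. By~\eqref{eq:overlap}, nonadjacent vertices satisfy $\|N[x]\cap N[x']\|<0.7$. Put
\[
\theta:=\frac1k-\frac{1+\e}m\qquad\text{and}\qquad\lambda:=1-\frac\theta\nu=\frac km+O(\e)\le0.8.
\]
Then~\eqref{eq:valid} reads $\|V\|\le(1+\e)\alpha(H^+)+\theta r$. We prove this inequality, which gives a contradiction.

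A \emph{block} is a set of $m$ parts whose union contains a clique with mass at least $1/k-\gamma$ in each of them. Fix a maximal family $\mathcal B$ of disjoint blocks, with one such clique for each. The $H$-neighbors that a vertex of such a clique has outside it have mass at most $k\gamma$. Apply Lemma~\ref{lma:Haxell} to the intersections of these cliques with the parts, using only edges between different cliques. We obtain cliques $Q_B$ for $B\in\mathcal B$, with one vertex in each part of $B$ and with no edges between different $Q_B$.

Let $W_B:=\bigcap_{v\in Q_B}N[v]$, $u_B:=m/k-\|W_B\|$, and $u:=\sum_Bu_B$. Every vertex of $W_B$ has at least $k$ $H$-neighbors in $Q_B$, so
\begin{equation}\label{eq:hits}
\sum_{v\in Q_B}\|N_H(v)\setminus W_B\|\le m-k\|W_B\|=ku_B.
\end{equation}
As $W_B$ contains the clique fixed for $B$, we have $0\le u_B\le m\gamma$. For a part $V_i$ of $B$, the degree of the vertex of $Q_B\cap V_i$ gives $\|W_B\setminus V_i\|\le1$, whence
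\begin{equation}\label{eq:left}
\|V_i\setminus W_B\|\le\e+u_B.
\end{equation}
Let $D$ be the set of vertices that lie in $\bigcup_{v\in Q_B}N_H(v)\setminus W_B$ for at least $2km$ blocks $B$. By~\eqref{eq:hits}, $\|D\|\le u/(2m)$. Split $V\setminus(D\cup\bigcup W_B)$ into the set $L$ of vertices whose parts belong to blocks of $\mathcal B$ and the set $U$ of the remaining vertices.

Put $Y_B:=L\cap N[Q_B]$. By~\eqref{eq:hits} and~\eqref{eq:left}, $\|Y_B\|=O(\gamma)$. Every vertex of $L$ lies in at most $2km$ of these sets. For $x\in L$ define
\[
z(x):=\|N_H(x)\cap U\|\qquad\text{and}\qquad\varphi(x):=\sum_{B:\,x\in Y_B}u_B.
\]
Then $\varphi(x)=O(\gamma)$ and $\frac1\D\sum_{x\in L}\varphi(x)=O(\gamma)u$. Let $F$ be obtained from $H[L]$ by turning every $Y_B$ into a clique. Then $F$ contains $H^+[L]$, and $\|N_F[x]\setminus N_H(x)\|=O(\gamma)$ for all $x\in L$.

\begin{claim}\label{clm:I1}
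There is an independent set $I_1$ of $F$ such that
\[
\|L\|+\sum_{x\in I_1}(\lambda z(x)+k\varphi(x))\le(1+\e)|I_1|+O(\gamma)u.
\]
\end{claim}
\begin{proofclaim}
As long as a vertex $x$ with $z(x)\ge0.01$ remains, put it into $I_1$ and delete $N_F[x]$. The deleted mass, together with $\lambda z(x)+k\varphi(x)$, is at most $1-0.2z(x)+O(\gamma)\le1$.

Apply Lemma~\ref{lma:cover} to what is left of $F$, with $\beta=0.1$ and all weights equal to $1/(1.01\D)$. The mass outside the cliques $K_i$ is at most $0.96|S|$, and $\lambda z(x)+k\varphi(x)\le0.04$ for $x\in S$. Add $S$ to $I_1$.

We have $\|A_i\|>0.9$, and the remaining $F$-neighbors that a vertex of $A_i$ has outside $A_i$ have mass less than $0.11$. By Markov's inequality, at least half of the vertices $x\in A_i$ satisfy $\varphi(x)\le\frac3\D\sum_{y\in A_i}\varphi(y)$. By Lemma~\ref{lma:Haxell} there is an independent transversal $x_1,\dots,x_p$ consisting of such vertices. Add it to $I_1$, and note that $\sum\varphi(x_i)=O(\gamma)u$.

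Any two vertices $x,x'\in K_i$ satisfy $\|N[x]\cap N[x']\|\ge0.9-O(\gamma)>0.7$, so $K_i$ is a clique of $H^+$. The degree of $x_i$ and~\eqref{eq:left} therefore give $\|K_i\|+z(x_i)\le1+\e+\varphi(x_i)$. Summing these bounds proves the claim.
\end{proofclaim}

Next we form a set $I_2$ by choosing one vertex $v$ from each $Q_B$. If $I_1$ avoids $Y_B$, then by~\eqref{eq:hits} we can choose $v$ with $\|N_H(v)\cap U\|\le ku_B/m$. Otherwise $I_1\cap Y_B$ is a single vertex $x\notin W_B$. We then choose $v\notin N[x]$, and have $\|N_H(v)\cap U\|\le ku_B$. Thus $I_1\cup I_2$ is independent in $H^+$, and
\[
\|N[I_2]\cap U\|\le\frac{ku}m+k\sum_{x\in I_1}\varphi(x).
\]

Finally, let $I_3$ be a maximum independent set of $H^+$ within $U':=U\setminus N[I_1\cup I_2]$. By~\eqref{eq:entry} and the maximality of $\mathcal B$, every clique in $U$ has mass at most $m/k-\gamma$. For $v\in I_3$, the vertices $x\in U'$ with $N[x]\cap I_3=\{v\}$ form a clique. Hence $2\|U'\|\le(1+\nu+m/k-\gamma)|I_3|$, and so $\lambda\|U'\|\le|I_3|$ by the choice of $\e_0$. As $U$ lies in $r':=r-m|I_2|$ parts,
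\[
\|U\|\le\theta r'+\lambda\|U\|\le\theta r'+|I_3|+\frac{ku}m+\sum_{x\in I_1}(\lambda z(x)+k\varphi(x)).
\]
Also $\sum_B\|W_B\|=(1+\e+m\theta)|I_2|-u$. Adding the bounds for $D$, $L$, and $U$ gives
\[
\|V\|\le(1+\e)(|I_1|+|I_2|+|I_3|)+\theta r+\left(-1+\frac1{2m}+\frac km+O(\gamma)\right)u\le(1+\e)\alpha(H^+)+\theta r.\qedhere
\]
\end{proof}

Our last proposition takes the residue of $r$ modulo $m$ into account.

\begin{proposition}\label{prop:round}
Let $m\ge6$, $0<\e\le1/(k(2k-1))$, and $r=mq+h$ with $0\le h\le m-2$. If $\D(H)\le\D$ and $H$ has $r$ parts of mass $\nu$, then
\[
r\nu\le(1+\e)\alpha(H^+)+q(1/k-\e).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lma:cover} to $H^+$, with $\beta=1/3$ and all weights equal to $1/((1+\nu)\D)$. As $k\ge5$, the mass outside the cliques $K_i$ is at most $\frac56(1+\nu)|S|\le(1+\e)|S|$. With $b_i:=\|K_i\|-1$, it therefore suffices to show that $\sum(b_i-\e)^+\le q(1/k-\e)$.

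Our hypothesis gives $k\e\le\nu/2$. So if $b_i>\nu/2$, then $K_i$ meets at least $m$ parts. By~\eqref{eq:clique}, $b_i\le1/k=\nu-\e$ for all $i$. Let $\pi(y)$ be the number of $i$ with $b_i>y$.

Fix $y$ with $\e<y<\nu/2$, and put $j:=\pi(\nu-y)$. By~\eqref{eq:entry}, a part that meets a clique with $b_i>\nu-y$ meets no other clique with $b_i>y$. Hence $j\le q$, and the other $\pi(y)-j$ cliques with $b_i>y$ lie within at most $m(q-j)+h$ parts. Since $m\nu\le2$ and $h\nu\le1$, these parts have total mass at most $2(q-j)+1$. Each of the cliques has mass greater than $1$, so $\pi(y)-j\le2(q-j)$. Thus $\pi(y)+\pi(\nu-y)\le2q$, and
\[
\sum_i(b_i-\e)^+=\int_\e^{\nu/2}\big(\pi(y)+\pi(\nu-y)\big)\,dy\le q(\nu-2\e)=q(1/k-\e).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}
We will use the identity
\begin{equation}\label{eq:ratio}
\frac n{\D_g}=\frac1k+\frac{a-g}{k(r-g)}.
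\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:construct}(i). Suppose that $H$ has $r$ parts of size $n$ and $\D(H)<\D_g$. As $a=mg$, \eqref{eq:ratio} gives $n/\D_g=1/k+g/(r-g)$. Choose $\e$ slightly larger than $g/(r-g)$, so that $\D:=n/\nu$ is still at least $\D(H)$, and put $\sigma:=1/(1+\e)$. Then $\tau$ is slightly larger than $1/m+g/r=t/r$. As $t/r<1/k$, we may assume that $\tau\le1/k$.

We have $\sigma+\tau=1+1/m$, so $\sigma\ge k/m$. If $m\ge5$, then $(\e,\sigma)$ is valid by Proposition~\ref{prop:weights}. If $m\le4$ and $a\le ct$ with $c:=\e_0$, then $g/(r-g)<\e_0$, and we may apply Proposition~\ref{prop:34} instead. In both cases $\alpha(H^+)\ge\tau r>t$. Hence $\D(n,r,t+1)\ge\D_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Since $g\le2a/m$, we have $2ag\le mt$. So $\D(n,r,t+1)\le\D_g+r$ by Proposition~\ref{prop:construct}(ii).

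Suppose that $H$ has $r$ parts of size $n$, that $\alpha(H^+)\le t$, and that $\D(H)<\D_g$. As $a\le t/2$, we have $(2k-1)(a-g)<r-g$. By~\eqref{eq:ratio} we can choose $\D\ge\D(H)$ such that $\e:=n/\D-1/k$ satisfies
\[
\frac{a-g}{k(r-g)}<\e\le\frac1{k(2k-1)}.
\]
Proposition~\ref{prop:round} applies with $q=t-g$ and $h=mg-a$. It gives $r\nu\le(1+\e)t+(t-g)(1/k-\e)$, which rearranges to $(r-g)\e\le(a-g)/k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K5}]
For $r\equiv0\pmod4$ use~\eqref{eq:Turan}, and for $r\equiv3\pmod4$ use the case $a=1$ from~\cite[Theorem~1.2]{LTZ}. Otherwise $r\ge9$, so $2\le a\le3\le m$ and Theorem~\ref{thm:small} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
We conjecture that the upper bound in Theorem~\ref{thm:main} holds for all $m\ge3$ and $m\le a<t$. We have not proved it when $m\in\{3,4\}$ and $a>\max\{m,ct\}$. In these cases one can still apply Proposition~\ref{prop:weights}, with $\tau$ slightly larger than $t/r$, $\sigma=6/5-\tau$, and $\e=(\tau-1/m)/\sigma$. With $g=a/m$, this gives
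\[
\frac{n}{\D(n,r,t+1)}\le\frac1{m-1}+\frac{g}{6r/5-t}.
\]
The last term exceeds the conjectured $g/(r-g)$ by a factor of at most $55/52$ when $m=4$, and at most $25/21$ when $m=3$.

For $a>m$, our upper bounds are matched by constructions only under the conditions stated in Theorems~\ref{thm:main} and~\ref{thm:round}. We do not have an exact formula for the other pairs $(r,t)$.

All the $K_{t+1}$-free graphs constructed here are $t$-colorable. Lo, Treglown, and Zhao~\cite{LTZ} asked for which $r$ and $t$ the maximum in Problem~\ref{pro:BES} is attained by a $t$-colorable graph. It seems plausible that this is so whenever $r\ge2t-1$.

\end{document}
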